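\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Generating the multiplication table from few rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an asymptotic formula for the maximum of $|AA|$ over sets $A\subset[N]$ of given size, across the window in which $AA$ grows from a negligible part to almost all of the multiplication table. This gives the sharp threshold, and the full transition law, in a problem of Cilleruelo, Ramana and Ramar\'e studied by Ford. The same law governs the loss of entries when an adversary deletes rows and columns. We also show that much smaller sets suffice if their elements may slightly exceed $N$.
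\end{abstract}

\maketitle

\section{Introduction}

Write $[N]$ for the set of positive integers up to $N$, put $AB=\{ab:a\in A,\,b\in B\}$, and let $M_N=|[N][N]|$. Ford \cite{F1} proved that
\begin{equation}\label{MN}
M_N\asymp\frac{N^2}{(\log N)^{2\theta}(\log\log N)^{3/2}},\qquad
\theta=\frac12-\frac{1+\log\log2}{\log4}=0.043\ldots
\end{equation}
Cilleruelo, Ramana and Ramar\'e \cite[Problem 1.4]{CRR} asked whether $A\subset[N]$ and $|AA|\sim M_N$ force $|A|\sim N$. Ford \cite{F3} showed that they do not, using a set of size at most
\[
N(\log N)^{-\theta}\exp\big\{\tfrac23\sqrt{\log\log N\log\log\log N}\big\}.
\]
He also announced that size $N(\log N)^{-\theta}\exp\{O(\sqrt{\log\log N})\}$ is not enough; we know of no published proof. For a companion problem about random sets, see \cite{M}.

Here we solve the extremal problem behind this question: how much of the table can a given number of integers generate? Let $\gamma$ be the standard Gaussian measure on $\RR$, and put
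\[
\alpha=-\frac{\log\log2}{\log2}=0.5287\ldots,\qquad k=\frac{\log\log N}{\log2},\qquad
Y_N(u)=\frac{N}{(\log N)^\theta}(\log4)^{u\sqrt k/2}.
\]
The last factor is $\exp\{cu\sqrt{\log\log N}\}$ with $c=0.196\ldots$. The answer involves a continuous, strictly increasing function $F:(0,\infty)\to(0,\infty)$, constructed in Section 4. It satisfies $F(2s)=2^\alpha F(s)$, and for all $\mu>0$ and $N\ge2$,
\begin{equation}\label{FN}
F_N(\mu):=\frac{F(\mu/\log N)}{F(1/\log N)}\quad\text{satisfies}\quad
\big|F_N(\mu)\mu^{-\alpha}-1\big|<3\cdot10^{-7}.
\end{equation}

\begin{thm}\label{T1}
Fix $u>0$ and let $\mu=\gamma([-u,u])$. As $N\to\infty$, with $A$ ranging over subsets of $[N]$,
\begin{align*}
\text{\rm(i)}&&\max_{|A|\le Y_N(u)}|AA|&\sim F_N(\mu)M_N,\\
\text{\rm(ii)}&&\min_{|[N]\setminus A|\le Y_N(-u)}|AA|&\sim F_N(\mu)M_N,\\
\text{\rm(iii)}&&\max_{|A|\le Y_N(-u)}|A[N]|&\sim F_N(1-\mu)M_N.
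\end{align*}
\end{thm}

Since $F$ is strictly increasing and $F(s)s^{-\alpha}$ is periodic in $\log s$, two sharp thresholds follow for any real sequence $u_N$.
\begin{itemize}
\item There are sets $A\subset[N]$ with $|A|\le Y_N(u_N)$ and $|AA|\sim M_N$ if and only if $u_N\to+\infty$.
\item All sets $A\subset[N]$ omitting at most $Y_N(u_N)$ integers have $|AA|\sim M_N$ if and only if $u_N\to-\infty$.
\end{itemize}
The first contains Ford's announced bound and shows that it is best possible. When $\mu=1/2$, the three proportions in Theorem \ref{T1} are exactly $\log2$.

Theorem \ref{T1} comes from a limit law for the factorizations of an entry. Let $\Omega(n)$ count the prime factors of $n$ with multiplicity, and set
\[
\Delta(a,b)=\frac{\Omega(a)-\Omega(b)}{\sqrt k},\qquad
M_N(I)=|\{ab:a,b\in[N],\ \Delta(a,b)\in I\}|.
\]

\begin{thm}\label{T2}
Let $I=-I$ be a fixed finite union of intervals with $\mu=\gamma(I)>0$. Then
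\[
M_N(I)\sim\frac{N^2(\log N)^{1/\log2-1}}{(\log\log N)^{3/2}}\,F\Big(\frac{\mu}{\log N}\Big).
\]
In particular, $M_N(I)\sim F_N(\mu)M_N$.
\end{thm}

By Theorem \ref{T1}, a subset of $[N]$ of size $O(N/(\log N)^\theta)$ generates only $o(M_N)$ entries. This changes completely if slightly larger factors are allowed.

\begin{thm}\label{T3}
For each $\eps>0$ and all large $N$, there is a set $A\subset[N(\log N)^{1/4}]$ with $|A|\ll_\eps N/(\log N)^\theta$ such that $AA$ contains at least $(1-\eps)M_N$ elements of $[N][N]$.
\end{thm}

By \eqref{MN}, this is optimal up to a factor $O_\eps((\log\log N)^{3/4})$.

The exponent $\alpha$ has a simple heuristic explanation. A typical entry has $k+O(1)$ prime factors, and a factorization distributes them like tosses of a fair coin. So the condition $\Delta\in I$ keeps each factorization with probability $\mu$. Losing half of the factorizations is compensated by one more prime factor, and integers with one more prime factor are rarer by a factor $\log2=2^{-\alpha}$.

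The case $I=\RR$ of Theorem \ref{T2} is an asymptotic formula for $M_N$. Such a formula was announced by Green and Sawhney \cite{GS}, who proved its analogue for permutations, and we claim no credit for that case. We use no theorem from \cite{GS}, but we follow its overall picture: separate the small and large primes, use repulsion from a barrier, and prove a Poisson law. The function $G$ of Section 4, and the reason it is nearly a pure power, also appear there. The barrier and the set $\cL$ below go back to \cite{F1}, the Poisson model of the primes to Arratia \cite{A}, and the moment method for random subset sums to Erd\H os and Hall \cite{EH}. To obtain a Poisson law for restricted factorizations, we prove one for an arbitrary target set (Lemma \ref{poisson}), using the randomness of a bounded batch of primes.

\section{Preliminaries}

We allow $N$ to be real. The divisor function is $\tau$, and $|X|$ is the Lebesgue measure of $X\subset\RR$. We use two standard estimates (see \cite[\S2]{F3} and \cite[Ch.~II.6]{T}). For fixed $0<\lambda\le1.9$, for $x\ge3$ and for $1\le j\le1.9\log\log x$,
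\begin{equation}\label{tilt}
\sum_{n\le x}\lambda^{\Omega(n)}\ll x(\log x)^{\lambda-1},\qquad
\#\{n\le x:\Omega(n)=j\}\ll\frac{x(\log\log x)^{j-1}}{(j-1)!\,\log x}.
\end{equation}

Let $\Pi$ be a Poisson process of rate $1$ on the positive reals. Write $\Pi(s,t]$ for its number of points in $(s,t]$, and put $Z(t)=t-\Pi(0,t]$. Mecke's formula \cite[Theorem 4.1]{LP} states that, for $f\ge0$,
\[
\E\sum_{t\in\Pi}f(t,\Pi\setminus\{t\})=\int\E f(t,\Pi)\,dt .
\]
Ford \cite[Theorem 1]{F2} proved that, uniformly for $n\ge1$, $a>0$ and $w=a+t-n>0$,
\begin{equation}\label{smirnov}
\PP\big(Z\ge-a\text{ on }[0,t]\ \big|\ \Pi(0,t]=n\big)=1-e^{-2aw/n}+O\Big(\frac{a+w}n\Big).
\end{equation}

\begin{lem}\label{ballot}
For $a,b,t\ge0$,
\[
\PP\big(Z\ge-a\text{ on }[0,t],\ Z(t)\le b-a\big)\ll(a+1)(b+1)^2(t+1)^{-3/2}.
\]
\end{lem}

\begin{proof}
Assume $t\ge2$. The event $\Pi(0,t]<t/2$ has exponentially small probability. At most $b+1$ other values of $\Pi(0,t]$ are possible, and each has probability $O(t^{-1/2})$. Apply \eqref{smirnov} to each, with $a+1$ in place of $a$.
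\end{proof}

\begin{lem}\label{rank}
Let $1\le j<r$. There are $O_r((3/4)^q2^{jq})$ tuples $(T_1,\dots,T_r)$ of distinct nonempty subsets of $[q]$ whose indicator vectors have rank $j$.
\end{lem}

\begin{proof}
We may suppose that the first $j$ vectors are independent. By Cramer's rule, the coefficients expressing the others in terms of them take $O_r(1)$ values. Fix these, so that $T_1,\dots,T_j$ determine the tuple.

Write $1_{T_r}=\sum_{i\le j}a_i1_{T_i}$. The vector $(a_i)$ is neither zero nor a standard basis vector. Hence $\sum a_i\eps_i\in\{0,1\}$ for at most $3/4$ of all $\eps\in\{0,1\}^j$. Indeed, if just one $a_i$ is nonzero, this forces $\eps_i=0$. If two are nonzero, varying the corresponding $\eps_i$ gives at least three distinct values. Apply this to each of the $q$ coordinates.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section we assume Theorem \ref{T2}. For real $x$ let
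\[
A(x)=\{a\le N:\Omega(a)\le k/2+x\sqrt k/2\}.
\]
Taking $\lambda=1/\log4$ in \eqref{tilt} gives $|A(x)|\ll Y_N(x)$. Call $n\le N^2$ \emph{ordinary} if $\Omega(n)\le k+k^{1/4}$. Taking $\lambda=1/\log2$ shows that the other integers up to $N^2$ number
\[
\ll N^2(\log N)^{-2\theta}(\log2)^{k^{1/4}}=o(M_N),
\]
so we may ignore them. For fixed $x$, fixed $\eps>0$ and large $N$ we have two facts.
\begin{enumerate}
\item[(a)] If $a,b\le N$, $ab$ is ordinary and $\Delta(a,b)\le x-2\eps$, then $a\in A(x-\eps)$. Also $|A(x-\eps)|\le Y_N(x)$.
\item[(b)] If $E\subset[N]$ and $|E|\le Y_N(x)$, then only $o(M_N)$ pairs $(a,b)\in E\times[N]$ have $ab$ ordinary and $\Delta(a,b)\ge x+\eps$.
\end{enumerate}
The first is immediate from $2\Omega(a)=\Omega(ab)+\Delta(a,b)\sqrt k$. In the second, $b\in A(-x-\eps/2)$, so there are $\ll Y_N(x)Y_N(-x-\eps/2)=o(M_N)$ pairs.

Let $0<\eps<u/3$ and write $I_x=[-x,x]$.

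(i) If $|A|\le Y_N(u)$, then (b), applied to both orders of the factors, gives $|AA|\le M_N(I_{u+\eps})+o(M_N)$. By (a), the set $A=A(u-\eps)$ has $|AA|\ge M_N(I_{u-2\eps})-o(M_N)$.

(ii) Let $E=[N]\setminus A$ have size at most $Y_N(-u)$. By (b), only $o(M_N)$ ordinary products with $|\Delta|\le u-\eps$ have a factor in $E$. Hence $|AA|\ge M_N(I_{u-\eps})-o(M_N)$. For $E=A(-u-\eps)$, (a) gives $|AA|\le M_N(I_{u+2\eps})+o(M_N)$.

(iii) If $|A|\le Y_N(-u)$, then (b) gives $|A[N]|\le M_N(\RR\setminus I_{u-\eps})+o(M_N)$. By (a), the set $A=A(-u-\eps)$ has $|A[N]|\ge M_N(\RR\setminus I_{u+2\eps})-o(M_N)$.

Now apply Theorem \ref{T2} and let $\eps\to0$. The functions $F_N$ are equicontinuous, because $F(s)s^{-\alpha}$ is continuous, positive and periodic in $\log s$. \qed

\section{Proof of Theorem \ref{T2}}

There are four steps:
\begin{enumerate}
\item[(i)] express $M_N(I)$ as a probability for a Poisson process;
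\item[(ii)] show that $Z$ may be assumed to stay above a barrier, and far above it away from the endpoints;
\item[(iii)] measure the set of logarithms of divisors built from all but the largest primes;
\item[(iv)] show that the largest primes hit this set according to a Poisson law.
\end{enumerate}

\subsection*{The model}
Put $y=\log N$. Cut $(0,\infty)$ into consecutive intervals of lengths $1/(p\log2)$, for $p=2,3,5,\dots$. Let $p(t)$ be the prime whose interval contains $t$, and put $\ell(t)=\log p(t)$. If $\beta$ is Mertens' constant, the prime number theorem gives
\begin{equation}\label{ell}
\ell(t)=e^{-\beta}2^t+O(2^{-t}).
\end{equation}
Define $J=k+O(1)$ by $e^{-\beta}2^J=3y$, and restrict $\Pi$ to $(0,J]$. Put $x_t=3\cdot2^{t-J}$, so that $\ell(t)=yx_t+O(2^{-t})$. For a set $S$ of points, $\ell_S$ and $x_S$ denote the corresponding sums.

Let $h$ be the product of the points of a Poisson process on the prime powers $p^j$, $j\ge2$, with masses $1/(jp^j)$. Then $\E(\tau(h)+\log h)<\infty$. Let $v$ be exponential with mean $1$. We take $\Pi,h,v$ independent, and put
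\[
m=h\prod_{t\in\Pi}p(t).
\]
Call a divisor $d$ of $m$ \emph{admissible} if $(2\Omega(d)-\Omega(m)-1)/\sqrt k\in I$. Let $\cE$ be the event that $m\le N^2$, that $v+\log h\le y/2$, and that $m$ has an admissible divisor with $y-v\le\log d\le y$.

\begin{lem}\label{model}
With an absolute constant $c_1>0$,
\[
M_N(I)=c_1N^22^{-2\theta J}\sum_{z\in J+\ZZ}2^{\alpha z}\,\PP(\cE,Z(J)=z)+O(N^2/y).
\]
For any set $\mathcal M$ of integers, the same expression with $\cE\cap\{m\in\mathcal M\}$ in place of $\cE$ is an upper bound for the number of $n$ counted by $M_N(I)$ such that $n/p\in\mathcal M$ for every prime $p\mid n$.
\end{lem}

Let $\cB_C$ be the event that $Z\ge-C$ on $[0,J]$ and that $Z(J),h,v\le C$.

\begin{lem}\label{barrier}
For $z\in J+\ZZ$,
\[
J^{3/2}\PP(\cE,Z(J)=z)\ll(1+|z|)^3\min(1,2^{-z}).
\]
Moreover $J^{3/2}\PP(\cE\setminus\cB_C,Z(J)=z)\to0$ as $C\to\infty$, uniformly in $N$ and in bounded $z$.
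\end{lem}

Now let $|z|\le z_0$, with $z_0$ fixed. We choose integers $C,U,K,q,B$, and finally $N$, in this order, each large in terms of $z_0$, $I$ and the preceding ones. In the next three lemmas and their applications, $o(1)$ denotes a quantity that is arbitrarily small once $B$, and then $N$, are large enough.

Put $H=2B^4$. We call $(0,B]$ the \emph{bottom}, $(B,J-H]$ the \emph{middle}, and $(J-H,J]$ the \emph{top}. Divide the top into unit \emph{cells}, and the middle into cells with lengths in $[1,2)$. The endpoints of cells are \emph{grid points}. Label the points of $\Pi$ in each cell in random order.

Let $\cF$ be the $\sigma$-field generated by $h$, $v$, the bottom points, and the number of points in each cell. Given $\cF$, the labelled points are independent and uniform in their cells. With $n_l=\Pi(J-l,J]$, define three events.
\begin{itemize}
\item[$\cA$:] $h,v\le C$; $Z\ge-C$ on $[0,B]$; $Z(B)\ge B^{1/10}$; and $l+l^{1/10}\le n_l\le l^3$ for all integers $U\le l\le H$.
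\item[$\cC$:] $\cA$ holds, $Z(J)=z$, and $Z\ge-C$ on $[B,J-H]$.
\item[$\cG$:] $\cA$ holds, $Z(J)=z$, and every grid point $s\in[B,J-H]$ has $Z(s)\ge\min(s,J-s)^{1/10}$ and $\Pi(s,J]\le(J-s)^3$.
\end{itemize}
Note that $\cG\in\cF$. Also $\cG\subset\cC$, since $Z$ rises by at most $2$ across a cell. On $\cG$ we have
\begin{equation}\label{low}
\log h+\sum_{t\in\Pi,\ t\le J-H}\ell(t)\ll H^32^{-H}y.
\end{equation}

\begin{lem}\label{repel}
We have $\PP(\cC)\ll_{C,U}J^{-3/2}$, and
\[
\PP(\cC\setminus\cG)\ll_{C,U}B^{-1/5}J^{-3/2},\qquad
\PP(\cB_C\setminus\cG,Z(J)=z)\ll_CU^{-1/5}J^{-3/2}.
\]
\end{lem}

For $X\subset\RR$ put $\|X\|=2^{-\Pi(0,J-H]}\,y|X|$.

\begin{lem}\label{overlap}
Condition on $\cF$ and assume $\cG$. Let $X_*$ be a union of at most $R$ intervals of length at most $\Lambda$, where $\Lambda\ge1$ and $R\Lambda\le K2^{\Pi(0,B]}$. Let $\cS$ be a family of sets of middle points, specified by their labels, and let $a_S$ be real numbers. Then
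\[
X=\frac1y\bigcup_{S\in\cS}(X_*+a_S+\ell_S)
\]
satisfies $\|X\|\le2^{-\Pi(0,J-H]}|\cS||X_*|$, and the expected difference between the two sides is $o(1)$.
\end{lem}

Let $\cH(X)$ be the event that $m\le N^2$ and that $1-x_S\in X$ for some set $S$ of top points.

\begin{lem}\label{poisson}
There are random variables $D\ge0$ and $\chi\in\{0,1\}$, defined on $\cA$, with the following properties. They are functions of the labelled values $x_t$ in the top, given by a rule not involving $N$, $z$ or $I$. Condition on $\cF$ and on the middle points, and assume $\cG$. Then $\E D\ll_U1$, and every measurable $X\subset[-2^{-B},2^{-B}]$ with $\|X\|\le2K$ satisfies
\[
\PP(\cH(X))=\E\,\chi\big(1-\exp(-2^{-z}\|X\|D)\big)+O(\eps_q)+o(1).
\]
Here $\eps_q$ depends only on $C,U,K,q$, and tends to $0$ as $q\to\infty$.
\end{lem}

\subsection*{Deduction of the theorem}
Assume $\cG$. Let
\[
m_0=h\prod_{t\in\Pi,\ t\le B}p(t),\qquad X_0=\bigcup_{d\mid m_0}[\log d,\log d+v],\qquad\rho=2^{-\Pi(0,B]}|X_0|.
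\]
Form $X_0^+$ and $X_0^-$ by moving the endpoints of each of these intervals outwards and inwards, respectively, by $1/B$. Form $I^\pm$ from $I$ in the same way. There are $n=k+O_B(1)$ middle points. With $S$ ranging over sets of middle points, put
\[
X^\pm=\frac1y\bigcup_{(2|S|-n)/\sqrt k\,\in I^\pm}(X_0^\pm+\ell_S).
\]
Only $O_B(1)$ prime factors of $m$ come from $h$, the bottom and the top. So \eqref{ell} gives, for large $N$,
\[
\cH(X^-)\subset\cE\subset\cH(X^+).
\]
We have $\|X^\pm\|\le C(C+2)$, and $X^\pm\subset[-2^{-B},2^{-B}]$ by \eqref{low}. By the de Moivre--Laplace theorem, a proportion $\mu+o(1)$ of all sets $S$ occur in each union. Lemma \ref{overlap} therefore shows that $\|X^\pm\|-\mu\rho$ is $o(1)$ in conditional mean. By Lemma \ref{poisson}, including its bound for $\E D$, we have on $\cG$
\[
\PP(\cE\mid\cF)=\E\big[\chi\big(1-e^{-\mu2^{-z}\rho D}\big)\bigm|\cF\big]+O(\eps_q)+o(1).
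\]
Lemmas \ref{barrier} and \ref{repel} now show that $J^{3/2}\PP(\cE,Z(J)=z)$ is as close as we please to
\begin{equation}\label{main}
J^{3/2}\,\E\,1_{\cC}\,\chi\big(1-e^{-\mu2^{-z}\rho D}\big).
\end{equation}

To evaluate this, fix $h$, $v$, the bottom and the top so that $\cA$ holds. Put
\[
a=Z(B)+C,\qquad w=z+n_H-H+C,\qquad t=J-H-B.
\]
Both $a$ and $w$ lie between $B^{1/10}$ and $O_B(1)$. The event $\cC$ asks that the middle contain exactly $t+a-w$ points, and that $Z$ never fall more than $a$ below $Z(B)$ there. By \eqref{smirnov} and Stirling's formula, its probability is
\[
(1+o(1))\sqrt{2/\pi}\,aw\,J^{-3/2}.
\]
Also $w=(1+o(1))(n_H-H)$. Since \eqref{main} is $O_{C,U}(1)$, it equals $\Psi_*(\mu2^{-z})+o(1)$, where
\[
\Psi_*(s)=\sqrt{2/\pi}\ \E\,1_{\cA}\,\chi\,(Z(B)+C)(n_H-H)\big(1-e^{-s\rho D}\big).
\]
The joint law of the bottom and the rescaled top does not depend on $N$. Hence $\Psi_*$ depends only on $C,U,q,B$.

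We may choose the parameters to work for $I$ and for $\RR$ simultaneously. Each real $z$ lies in $J+\ZZ$ for arbitrarily large $N$, and $\PP(\cE,Z(J)=z)$ does not depend on the parameters. So the case $I=\RR$ shows that, as the errors tend to $0$ and $z_0\to\infty$, the functions $\Psi_*$ converge locally uniformly on $(0,\infty)$ to a function $\Psi$ independent of $I$. Thus, uniformly for bounded $z\in J+\ZZ$,
\[
J^{3/2}\PP(\cE,Z(J)=z)-\Psi(\mu2^{-z})\to0\qquad(N\to\infty).
\]

A pointwise limit of functions $\int(1-e^{-s\lambda})\,d\nu_*(\lambda)$, with $\nu_*\ge0$, is a Bernstein function. It therefore has the form $b_0+b_1s+\int(1-e^{-s\lambda})\,d\nu(\lambda)$ for a positive measure $\nu$ on $(0,\infty)$; see \cite[Ch.~3]{SSV}. Lemma \ref{barrier} gives $\Psi(s)\ll(1+|\log s|)^3\min(1,s)$, so $b_0=b_1=0$. Define
\[
G(s)=\sum_{n\in\ZZ}2^{-\alpha n}\big(1-e^{-2^ns}\big),\qquad
F_0(s)=\sum_{n\in\ZZ}2^{-\alpha n}\Psi(2^ns)=\int G(s\lambda)\,d\nu(\lambda).
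\]
Then $F_0$ is finite and concave, and $F_0(2s)=2^\alpha F_0(s)$. Lemma \ref{barrier} controls the large values of $|z|$ in Lemma \ref{model}, and we obtain
\[
\frac{M_N(I)}{c_1N^22^{-2\theta J}J^{-3/2}}-2^{\alpha J}F_0(\mu2^{-J})\to0 .
\]
The lower bound in \eqref{MN} shows that $\nu\ne0$. Hence $F_0$ is positive and strictly increasing, and $2^{\alpha J}F_0(\mu2^{-J})\asymp\mu^\alpha$. Since $\alpha-2\theta=1/\log2-1$, Theorem \ref{T2} follows, with $F(s)$ a constant multiple of $F_0(s/(3e^\beta))$.

It remains to check \eqref{FN}. The function $s^{-\alpha}G(s)$ is periodic in $\log s$ with period $\log2$. Its Fourier coefficients are
\[
\frac{\Gamma(1-\alpha-it_j)}{(\alpha+it_j)\log2},\qquad t_j=\frac{2\pi j}{\log2}.
\]
By the product formula, $|\Gamma(\sigma+it)|/\Gamma(\sigma)$ increases with $\sigma>0$. At $\sigma=1/2>1-\alpha$ it equals $(\cosh\pi t)^{-1/2}$. So $s^{-\alpha}G(s)$ differs from its mean by a relative amount at most
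\[
\sum_{j\ne0}\frac{\alpha}{|t_j|}(\cosh\pi t_j)^{-1/2}<1.1\cdot10^{-7}.
\]
Integrating against $\nu$, we see that $s^{-\alpha}F_0(s)$ is constant to the same accuracy. This gives \eqref{FN}. \qed

\medskip
We turn to the five lemmas.

\begin{proof}[Proof of Lemma \ref{model}]
For an integer $m$, let $d^*(m)$ be its largest admissible divisor not exceeding $N$, or $0$ if there is none. In a factorization $mp=ab$ with $p$ prime, the symmetry of $I$ lets us assume $p\mid b$. Hence $mp$ is counted by $M_N(I)$ if and only if $p\le Nd^*(m)/m$.

Give each counted $n$ the weight $\sum_{p\mid n}\log p$. These weights are at most $2y$, and their total deficit over all $n\le N^2$ is $O(N^2)$. With $\vartheta$ denoting Chebyshev's function, we get
\[
2yM_N(I)=\sum_{m\le N^2}\vartheta\Big(\frac{Nd^*(m)}m\Big)+O(N^2)=N^2\sum_{m\le N^2}\frac1m\cdot\frac{d^*(m)}N+O(N^2).
\]
The last step uses $\vartheta(x)-x\ll X/\log^2(2X)$ for $0\le x\le X=N^2/m$. The ratio $d^*(m)/N$ is the probability, over $v$, that $m$ has an admissible divisor in $[Ne^{-v},N]$.

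Let $\PP_0$ be the measure under which $\Pi$ has rate $\log2$. Under $\PP_0$, the random integer $m$ is the product of a Poisson process with mass $1/(jp^j)$ at every prime power $p^j\le N^2$, $j\ge1$. The total mass is $J\log2$ plus a constant. By the Euler product, $m$ takes each value $m'\le N^2$ with probability $c_0/(ym')$, for an absolute constant $c_0$. Also $\PP_0(v+\log h>y/2)\ll1/y$. Hence
\[
M_N(I)=\frac{N^2}{2c_0}\PP_0(\cE)+O(N^2/y).
\]
Finally,
\[
\frac{d\PP_0}{d\PP}=(\log2)^{\Pi(0,J]}e^{(1-\log2)J}=2^{-2\theta J+\alpha Z(J)}.
\]
For the second assertion, restrict the sums to $m\in\mathcal M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{barrier}]
Fix $h$, $v$ and an integer $a\ge0$. We claim that
\begin{multline}\label{claim}
\PP\big(\cE,\ Z(J)=z,\ -a-1<\min Z\le-a\big)\\
\ll\tau(h)(1+v)(a+|z|+1)^32^{-a-z}J^{-3/2}.
\end{multline}
The event is empty unless $a+z>-1$. Summing over $a$ and integrating over $h,v$ then gives both assertions, since $\E\,\tau(h)(1+v)<\infty$.

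Put
\[
\cL(\Pi)=\bigcup_{e\mid h}\ \bigcup_{S\subset\Pi}\big(\log e+\ell_S+[0,v+1]\big).
\]
On $\cE$, some $S\subset\Pi$ has $\ell_S\ge y/2$ and $y-\ell(t)\in\cL(\Pi\setminus\{t\})$ for every $t\in S$. Therefore
\[
1_{\cE}\le\frac2y\sum_{t\in\Pi}\ell(t)\,1\big[y-\ell(t)\in\cL(\Pi\setminus\{t\})\big].
\]
Each component of $\cL$ has length at least $1$, so Chebyshev's estimate gives
\[
\int\ell(t)\,1[y-\ell(t)\in\cL]\,dt\le\frac1{\log2}\sum_{y-\log p\in\cL}\frac{\log p}p\ll|\cL|.
\]
By Mecke's formula, the left side of \eqref{claim} is thus
\[
\ll\frac1y\,\E\big[\,|\cL(\Pi)|\,;\ Z(J)=z+1,\ -a-1<\min Z\le-a+1\big].
\]

Let $\mathcal D_s(c)$ be the event that $Z\ge-a-1$ on $[0,J]$, $Z(s)\le c-a$ and $Z(J)\le z+c$. The event in the last display implies $\mathcal D_s(2)$ for some $s\in\{0,1,\dots,\lfloor J\rfloor,J\}$. Put
\[
\Theta(s)=1+\sum_{t\in\Pi,\ t\le s}2^{t-s}.
\]
Sums of $\ell(t)$ over points up to $s$ lie in an interval of length $O(2^s\Theta(s))$. For this $s$ we get
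\[
|\cL(\Pi)|\ll\tau(h)(1+v)2^{\Pi(s,J]}2^s\Theta(s)\ll\tau(h)(1+v)2^{J-z-a}\Theta(s).
\]
Removing a point raises $Z$ by at most $1$. So Mecke's formula, followed by Lemma \ref{ballot} on each side of $s$, gives
\[
\E[\Theta(s);\mathcal D_s(2)]\ll\PP(\mathcal D_s(3))\ll\frac{(a+|z|+1)^3}{(s+1)^{3/2}(J-s+1)^{3/2}}.
\]
Summing over $s$ and using $2^J\asymp y$ proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{repel}]
Lemma \ref{ballot} gives $\PP(\cB_C)\ll_CJ^{-3/2}$. Applied on each side of $s$, it gives, for $b\ge1$,
\[
\PP(\cB_C,Z(s)\le b)\ll_Cb^3(s+1)^{-3/2}(J-s+1)^{-3/2}.
\]
By Mecke's formula, $\E[\Pi(s,J];\cB_C]\le(J-s)\PP(\cB_{C+1})$. So for a grid point $s$ with $l=\min(s,J-s)\ge1$,
\[
\PP\big(\cB_C;\ Z(s)\le l^{1/10}+C\ \text{ or }\ \Pi(s,J]>(J-s)^3\big)\ll_Cl^{-6/5}J^{-3/2}.
\]
Since $n_l=l-z+Z(J-l)$, summing over the grid points with $l\ge U$ proves the last assertion. The same identity shows that $\cC\subset\cB_{C+U+1}$. This gives the first assertion, and summing over the grid points with $l\ge B$ gives the second.
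\end{proof}

\begin{proof}[Proof of Lemma \ref{overlap}]
The upper bound is trivial, and the loss is at most the sum of the pairwise intersections. Suppose that the highest cell in which $S$ and $S'$ differ has right endpoint $s$. Choose a point $t$ of that cell lying in exactly one of them, and fix all the other points. By \eqref{ell}, $\ell(t)$ falls in a given interval of length $2\Lambda$ with probability $O(\Lambda2^{-s})$. So the two translates of $X_*$ meet in expected measure $O(R^2\Lambda^22^{-s})$.

There are at most $2^{\Pi(B,J-H]+\Pi(B,s]}$ such pairs. The expected loss in $\|X\|$ is therefore
\[
\ll K^2\sum_s2^{\Pi(0,s]-s}=K^2\sum_s2^{-Z(s)}.
\]
The sum is over the grid points of the middle, and it is $o(1)$ on $\cG$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poisson}]
Implied constants may depend on $C,U,K$, unless stated otherwise. The interval $(J-B^4,J-B]$ contains at least $B^4-B^3\ge q$ points. Choose $q$ of them by a fixed rule depending only on the cell counts and labels, and call them the \emph{batch}. Let $\cR$ be the set of remaining top points.

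Call the points of $(J-U,J]$ \emph{pivots}; there are at most $U^3$. The other top points have total $x$-value at most $3\sum_{l\ge U}(l+1)^32^{-l}<1/4$. So any $S\subset\cR$ with $x_S\ge1/2$ contains a pivot. For $t$ in the cell $(J-l-1,J-l]$, the density of $x_t$ has supremum and total variation $O(2^l)$, with absolute constants.

Put $\sigma=2^{-H}$. For $|u|\le2^{-B/2}$ define
\begin{align*}
D_0(u)&=2^{-|\cR|}\sigma^{-1}\,\#\{S\subset\cR:1-u-x_S\in[0,\sigma]\},\\
W(u)&=\#\{S\subset\cR:1-u-x_S\in X\}.
\end{align*}
All arguments $u$ used below are $O(q2^{-B})$, and so lie in this range. We take
\[
D=3e^\beta D_0(0),\qquad\chi=1[x_{\cR}\le2],\qquad\lambda=2^{-z}\|X\|D,\qquad\eta=2^{-q}\lambda.
\]
Since $\Pi(0,J]=J-z$, we have $2^{|\cR|}|X|=3e^\beta2^{-z-q}\|X\|\ll2^{-q}$ and $\eta=2^{|\cR|}|X|D_0(0)$. Integrating over a pivot gives
\begin{equation}\label{first}
\E D\ll_U1,\qquad\E W(u)\ll2^{-q}.
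\end{equation}
By \eqref{low}, $y^{-1}\log m=x_{\cR}+O(2^{-B/2})$. So, again by integrating over a pivot, $\chi$ agrees with $1[m\le N^2]$ outside an event of probability $o(1)$.

\smallskip
\emph{Step 1: uniformly in $u$, we have $\E|D_0(u)-D_0(0)|=o(1)$.}
Let $f=\sigma^{-1}(1_{[u,u+\sigma]}-1_{[0,\sigma]})$, so that the difference is $2^{-|\cR|}\sum_Sf(1-x_S)$. Order the pivots, and group the sets $S$ by their first pivot $t$. Then $S=\{t\}\cup S'$, where $S'$ ranges over the subsets of a set $\cR_t$ omitting at most $U^3+q$ top points. Since $x_t$ has bounded density, Plancherel's theorem bounds the mean square of this group's contribution by a constant times
\[
\int_{\RR}|\hat f(\omega)|^2P(\omega)\,d\omega,\qquad
P(\omega)=\prod_{t'\in\cR_t}\frac{1+\E\cos(2\pi\omega x_{t'})}2 .
\]
Here $|\hat f(\omega)|\ll\min(1,|u\omega|)\min(1,|\sigma\omega|^{-1})$.

Suppose that $U\le l\le H$ and $|\omega|\ge l^32^l$. There are at most $l^3$ points in $(J-l,J]$, and each has $|\E\cos(2\pi\omega x_{t'})|\ll l^{-3}$. Hence $P(\omega)\ll_q2^{-n_l}\le2^{-l-l^{1/10}}$. Take the largest such $l$, or use $P\le1$ if there is none. This gives
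\[
P(\omega)\ll_q\frac1{(2+|\omega|)\log^2(2+|\omega|)}+\sigma2^{-H^{1/10}}.
\]
The first term contributes $o(1)$ to the integral, by dominated convergence as $u\to0$. The second contributes $O_q(2^{-H^{1/10}})$.

\smallskip
\emph{Step 2: we have $\E\,W(u)(W(u)-1)\ll4^{-q}+o(1)$.}
Let $S\ne S'$ both contain pivots, and let $(J-l-1,J-l]$ be the highest cell in which they differ. We find two variables on which $(x_S,x_{S'})$ depends with determinant $\pm1$. If $l\ge U$, use a common pivot and a point of that cell where the sets differ. If $l<U$, the two sets of pivots are distinct and nonempty, so two suitable pivots will do. In either case $(x_S,x_{S'})$ has density $O(2^l)$.

The number of such pairs is at most $4^{|\cR|}2^{-n_l}$ if $l\le B$, and at most $4^{|\cR|}2^{q-n_l}$ otherwise. So the expectation is
\[
\ll(2^{|\cR|}|X|)^2\Big(\sum_{l\le B}2^{l-n_l}+2^q\sum_{B<l<H}2^{l-n_l}\Big)\ll4^{-q}+o(1).
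\]

\smallskip
\emph{Step 3: moments over the batch.}
Let $\varphi=\min(W,1)$, and let $\bar\varphi(u)$ and $\bar W(u)$ be the averages of $\varphi$ and $W$ over $[u,u+\sigma]$. Then
\[
\bar W(u)=2^{|\cR|}\int_XD_0(u+a)\,da,
\]
so $\E|\bar W(u)-\eta|=o(1)$ by Step 1. Also $0\le W-\varphi\le W(W-1)$. By Step 2, the function $\psi=\min(\bar\varphi,\eta)$ therefore satisfies
\begin{equation}\label{psi}
\E|\bar\varphi(u)-\psi(u)|=o(1),\qquad\E(\eta-\psi(u))\ll4^{-q}+o(1).
\end{equation}
The batch is independent of $\cR$, so these bounds also hold for $u=x_T$, where $T$ is any subset of the batch.

Fix $L\le2^q$ and put $\chi'=\chi\,1[\lambda\le L]$, which is a function of $\cR$. Let $T_1,\dots,T_r$ be subsets of the batch with linearly independent indicator vectors. Given $s_1,\dots,s_r\in[0,\sigma]$, some translation of the batch variables, of size $O_q(\sigma)$, adds $s_j$ to $x_{T_j}$ for every $j$. It changes their law by $O_q(\sigma2^{B^4})=o(1)$ in total variation. Averaging over the $s_j$, and then using \eqref{psi}, we find
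\[
\E\,\chi'\prod_{j\le r}\varphi(x_{T_j})=\E\,\chi'\prod_{j\le r}\bar\varphi(x_{T_j})+o(1)=\E\,\chi'\prod_{j\le r}\psi(x_{T_j})+o(1).
\]
When $\chi'=1$ we have $0\le\psi\le\eta\le L2^{-q}$. So this expression is at most $(L2^{-q})^r+o(1)$, and by \eqref{psi} it equals
\[
\E\,\chi'\eta^r+O_{r,L}\big(2^{-(r+1)q}\big)+o(1).
\]
There are $2^{rq}(1+O_r(2^{-q}))$ independent tuples. A tuple of distinct nonempty sets of rank $j<r$ contributes at most $(L2^{-q})^j+o(1)$, as we see by keeping only $j$ independent factors.

Let $\mathcal N=\sum_{T\ne\emptyset}\varphi(x_T)$. Lemma \ref{rank} now gives, for each fixed $r$,
\[
\E\,\chi'\,\mathcal N(\mathcal N-1)\cdots(\mathcal N-r+1)=\E\,\chi'\lambda^r+O_{r,L}\big((3/4)^q\big)+o(1).
\]
By the Bonferroni inequalities, for any fixed $r$,
\[
\E\,\chi'\,1[\mathcal N\ge1]=\E\,\chi'(1-e^{-\lambda})+O(L^r/r!)+O_{r,L}\big((3/4)^q\big)+o(1).
\]
Some set $S$ of top points has $1-x_S\in X$ exactly when $\mathcal N\ge1$ or $W(0)\ge1$. By \eqref{first}, $\PP(W(0)\ge1)\ll2^{-q}$ and $\PP(\lambda>L)\ll1/L$. Choosing $L$, then $r$, then $q$ large completes the proof.
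\end{proof}

\section{Proof of Theorem \ref{T3}}

The idea is to pair a large factor having few prime divisors with a small factor having many. Let $\kappa=\log\log4<1$ and
\[
\wt(a)=\log a+\kappa(\Omega(a)-k/2).
\]
For a constant $V\ge1$, to be chosen in terms of $\eps$, take
\[
A=\{a\ge1:\Omega(a)\le k+V+1,\ \wt(a)\le y+3V\}.
\]
An element with $\Omega(a)=j$ is at most $e^{3V}N(\log4)^{k/2-j}$. Since $\kappa/\log4<1/4$, we have $A\subset[N(\log N)^{1/4}]$ for large $N$. By \eqref{tilt},
\[
|A|\ll_V\frac{N(\log4)^{k/2}}{\log N}\sum_{j\ge0}\frac1{j!}\Big(\frac{\log\log N+1}{\log4}\Big)^j\ll\frac N{(\log N)^\theta}.
\]

Call $m$ \emph{good} if $\Omega(m)\le k+V$ and some $d\mid m$ has $|\wt(d)-y|\le V$. Call it \emph{bad} otherwise. If $m$ is good, $p$ is prime and $n=mp\le N^2$, then
\[
\wt(d)+\wt(n/d)=\log n+\kappa(\Omega(n)-k)\le2y+V+1.
\]
So both $d$ and $n/d$ lie in $A$. Thus an entry $n\notin AA$ has $n/p$ bad for every prime $p\mid n$.

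Apply Lemmas \ref{model}, \ref{barrier} and \ref{repel} with $I=\RR$, choosing $z_0$, $C$ and $U$ large in terms of $\eps$. In view of \eqref{MN}, it is enough to show that $\PP(\cE,\ m\text{ bad}\mid\cF)$ can be made arbitrarily small on $\cG$ by the choice of $K,q,B,V$.

With $S$ ranging over all sets of middle points, let
\[
X'=\frac1y\bigcup_S\Big(\big[0,K2^{\Pi(0,B]}\big]+\kappa(|S|-k/2)+\ell_S\Big).
\]
By \eqref{low}, $X'\subset[-2^{-B},2^{-B}]$ for large $N$. By Lemma \ref{overlap}, $\|X'\|\le K$, and $\|X'\|\ge K/2$ with probability $1-o(1)$.

On $\cG$ we have $\Omega(m)\le k+O_C(1)$ and $\Pi(0,B]\le B$, and the top has at most $H^3$ points. Hence $\cH(X')$ implies that $m$ is good, provided that $V$ is large in terms of $C$, $K$ and $B$.

Recall that $\cE\subset\cH(X^+)$ and $\|X^+\|\le C(C+2)$. Condition also on the middle points, and suppose that $\|X'\|\ge K/2$. Apply Lemma \ref{poisson} to $X'\cup X^+$ and to $X'$. Since $e^{-a}-e^{-a-b}\le b/a$ for $a>0$ and $b\ge0$, we get
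\[
\PP(\cE,\ m\text{ bad})\le\PP(\cH(X'\cup X^+))-\PP(\cH(X'))\le\frac{2C(C+2)}K+O(\eps_q)+o(1).
\]
Taking $K$, then $q$, then $B$ large proves the theorem. \qed

\end{document}
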